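\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lift}{\widetilde}

\begin{document}

\title[Inscribed balls and bounds on Pachner moves]{Inscribed balls and bounds on Pachner moves for cusped 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ideal triangulations, Pachner moves, cusped hyperbolic manifolds, shellability}
\subjclass[2010]{Primary 57M50, 57Q25}

\begin{abstract}
Kalelkar and Raghunath bounded the number of Pachner moves between two geometric ideal triangulations of a cusped hyperbolic $3$-manifold, in terms of the number of tetrahedra and the smallest dihedral angle. We give a short elementary proof of their theorem, with a smaller bound, by packing the inscribed balls of the tetrahedra. A refinement of the argument gives a polynomial bound.
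\end{abstract}

\maketitle

\section{Introduction}
One way to decide whether two triangulations describe the same $3$-manifold is to search for a sequence of Pachner moves between them. To know when to stop, we need a bound on the length of such a sequence. For knot complements, Mijatovi\'c \cite{Mij} gave a bound which is a tower of exponentials of growing height. Coward and Lackenby \cite{CowLac} gave a bound of the same kind for Reidemeister moves, and Lackenby \cite{Lac} has recently obtained a polynomial one for each fixed link type.

Better bounds are available for geometric triangulations. Kalelkar and Phanse \cite{KalPha} treated closed manifolds of constant curvature; see also Scull \cite{Scu}. Kalelkar and Raghunath \cite{KalRag} treated geometric ideal triangulations of cusped hyperbolic $3$-manifolds, which always exist according to a recent preprint of Ge \cite{Ge}. In the notation below, their main theorem \cite[Theorem 1.1]{KalRag} says that the number of moves needed is less than
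\begin{equation}\label{KRbound}
(2.8\times 10^{12})\cdot\frac{m^{11/2}}{(\sin\theta_0)^{12m+27/2}}.
\end{equation}
This article gives a short proof of that theorem. As in \cite{KalRag}, the intermediate triangulations are topological and may have material (non-ideal) vertices.

\begin{theorem}\label{mainthm}
Let $\tau_1$ and $\tau_2$ be geometric ideal triangulations of a complete orientable cusped hyperbolic $3$-manifold $M$. Suppose that $\tau_i$ has at most $m_i$ tetrahedra and no dihedral angle smaller than $\theta_0>0$, and put $m=m_1+m_2$. Then $\tau_1$ can be changed to $\tau_2$ by fewer than
$$(3\times 10^{8})\cdot\frac{m^{3}}{(\sin\theta_0)^{8m+11}}$$
Pachner moves. In particular, the number of moves is less than \eqref{KRbound}.
\end{theorem}

Most of the work in \cite{KalRag} goes into counting the polytopes in which the two triangulations intersect. That count uses the thick-thin decomposition, estimates for the Margulis constant, lower bounds on the thickness of stars of edges and faces, and an analysis of exceptional polytopes. None of these is needed here. Every tetrahedron contains an inscribed ball of radius at least $(\sin\theta_0)/4$. In Section \ref{subdivsec} we show that if two tetrahedra overlap in $\H^3$, then their inscribed balls are a bounded distance apart. A comparison of volumes then counts the polytopes. Section \ref{pachnersec} converts the count into Pachner moves and completes the proof.

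Section \ref{polysec}, which is not needed for Theorem \ref{mainthm}, removes the exponential dependence on $m$.

\begin{theorem}\label{polythm}
There is an absolute constant $C$ such that, under the same hypotheses, $C\,m^6/(\sin\theta_0)^{22}$ Pachner moves suffice.
\end{theorem}

Several ingredients are borrowed. The plan of passing through a common subdivision, and of coning off simplexes in order of decreasing dimension, is from \cite{KalPha, KalRag}. The comparisons of cusp triangles in Lemma \ref{cusp} are versions of ones in \cite{KalRag}, where a volume count also appears, applied to small balls centred on edges. Lemma \ref{starring} is in Lickorish \cite{Lic}, and Lemma \ref{convex} is a theorem of Adiprasito and Benedetti \cite{AdiBen}. We prove all of these, so that the argument relies only on textbook facts.

\section{A common subdivision with boundedly many polytopes}\label{subdivsec}
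Write $M=\H^3/\Gamma$ and $s=\sin\theta_0$. Let $\lift{\tau}_i$ be the lift of $\tau_i$, with its ideal vertices included. In the Klein model it is a linear simplicial complex, and $\Gamma$ freely permutes its simplexes of positive dimension. Two tetrahedra \emph{overlap} if their interiors meet. The aim of this section is to bound the number $f$ of $\Gamma$-orbits of overlapping pairs $(\Delta_1,\Delta_2)$ with $\Delta_i\in\lift{\tau}_i$.

We recall the standard picture of a cusp \cite[Chapters 3 and 4]{Thu}. Both lifts have the same ideal vertices, namely the parabolic fixed points of $\Gamma$. The phrase \emph{seen from $v$} means that we use the upper half-space model with the ideal vertex $v$ at $\infty$. A tetrahedron with vertex $v$ then projects to a Euclidean triangle in $\C$, its \emph{shadow}, whose angles are the dihedral angles of the tetrahedron. The tetrahedron is the part of the vertical prism over the shadow that lies above the hemisphere spanning the circumcircle. The shadows of $\lift{\tau}_i$ tile $\C$, and they descend to a tiling of the flat torus $\C/\Gamma_v$ by at most $4m_i$ triangles. Here $\Gamma_v$ is the stabiliser of $v$.

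Let a shadow have circumradius $R$, inradius $r$ and angles $\alpha_1,\alpha_2,\alpha_3$. The angles lie in $[\theta_0,\pi-2\theta_0]$, so the sides $2R\sin\alpha_j$ lie in $[2sR,2R]$. Each $\sin(\alpha_j/2)$ is at least $s/2$ and the largest is at least $1/2$, so
\begin{equation}\label{inradius}
r=4R\sin\frac{\alpha_1}{2}\sin\frac{\alpha_2}{2}\sin\frac{\alpha_3}{2}\geq \frac{s^2R}{2}.
\end{equation}
We also use the formula for the hyperbolic distance $d$ between points at heights $h$ and $h'$ whose projections to $\C$ are a distance $w$ apart:
\begin{equation}\label{dist}
e^d\leq 2\cosh d=\frac{w^2+h^2+h'^2}{hh'}.
\end{equation}

\subsection{Inscribed balls and cusp triangles}

\begin{lemma}\label{ball}
Each tetrahedron $\Delta$ of $\lift{\tau}_i$ contains a unique ball tangent to its four faces, and this ball has radius at least $s/4$. Seen from any vertex of $\Delta$, its centre $c(\Delta)$ has height at least $sR$, where $R$ is the circumradius of the shadow.
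\end{lemma}
\begin{proof}
Seen from a vertex, a ball in $\Delta$ tangent to the three vertical faces is a Euclidean ball of radius $r$, centred at some height $y$ over the incentre of the shadow. By Euler's formula, the incentre is at distance $\sqrt{R^2-2Rr}$ from the circumcentre. So the ball touches the hemisphere from outside exactly when $R^2-2Rr+y^2=(R+r)^2$. This gives existence and uniqueness. By \eqref{inradius}, the height $z$ of the hyperbolic centre and the hyperbolic radius $\rho$ satisfy
$$z=\sqrt{y^2-r^2}=2\sqrt{Rr}\geq sR,\qquad \sinh\rho=\frac{r}{z}=\frac12\sqrt{\frac{r}{R}}\geq\frac{s}{\sqrt8}>\sinh\frac{s}{4}.$$
By uniqueness, every vertex gives the same ball.
\end{proof}

Seen from $v$, let $H(v)$ be the largest circumradius of a shadow of \emph{either} triangulation. Above height $H(v)$, both triangulations consist of vertical prisms.

\begin{lemma}\label{cusp}
Seen from $v$, the circumradius $R$ of any shadow of $\lift{\tau}_i$ satisfies $H(v)\leq 4\sqrt{m_i}\,s^{-4m_i-1}R$.
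\end{lemma}
\begin{proof}
If shadows with circumradii $R'$ and $R''$ share a side, then its length lies between $2sR''$ and $2R'$, so $R''\leq R'/s$. Let $R_{\max}$ be the largest circumradius of a shadow of $\lift{\tau}_i$. The torus is connected, so a chain of at most $4m_i$ successively adjacent shadows leads from the given one to one of circumradius $R_{\max}$. Hence $R_{\max}\leq s^{1-4m_i}R$.

The torus has area at most $4m_i\pi R_{\max}^2$. It contains the incircle of a shadow of circumradius $H(v)$, so by \eqref{inradius} its area is at least $\pi(s^2H(v)/2)^2$. Therefore
\begin{equation}\label{top}
H(v)\leq 4\sqrt{m_i}\,s^{-2}R_{\max},
\end{equation}
and the lemma follows.
\end{proof}

\subsection{Counting overlapping tetrahedra}
An overlap may run all the way into a cusp. The next lemma finds a point of it whose height is controlled from above and below.

\begin{lemma}\label{point}
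Let $\Delta_1\in\lift{\tau}_1$ and $\Delta_2\in\lift{\tau}_2$ be distinct overlapping tetrahedra. There is a point $p\in\Delta_1\cap\Delta_2\cap\H^3$ with the following property for $i=1,2$. Seen from some vertex $v$ of $\Delta_i$, the point $p$ is no lower than $c(\Delta_i)$ and no higher than $H(v)$.
\end{lemma}
\begin{proof}
In the Klein model $\Delta_1\cap\Delta_2$ is a convex $3$-polytope, so it has at least four vertices. Its ideal vertices are common vertices of $\Delta_1$ and $\Delta_2$. As $\Delta_1\neq\Delta_2$, it has a material vertex $p$. Seen from any ideal vertex $v$, the height of $p$ is at most $H(v)$. Otherwise both tetrahedra would be vertical prisms near $p$, and $p$ would be the midpoint of a vertical segment in $\Delta_1\cap\Delta_2$.

Put $c=c(\Delta_i)$. If $p=c$, any vertex will do. Otherwise consider the plane through $p$ perpendicular to the segment $[p,c]$. As $p$ is in the convex hull of the vertices of $\Delta_i$, some vertex $v$ is not strictly on the same side of this plane as $c$. Seen from $v$, the segment $[p,c]$ leaves $p$ horizontally or downwards, so $c$ is no higher than $p$.
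\end{proof}

\begin{theorem}\label{count}
We have $f\leq (7\times10^4)\,m^3s^{-8m-11}$.
\end{theorem}
\begin{proof}
Take $\Delta_1,\Delta_2$ and $p$ as in Lemma \ref{point}. Seen from the vertex $v$ chosen for $\Delta_i$, let $p$ and $c(\Delta_i)$ have heights $h$ and $z$. Both lie over the shadow of $\Delta_i$, whose diameter is at most $2R$, and $sR\leq z\leq h\leq H(v)$. By \eqref{dist} and Lemma \ref{cusp},
$$e^{d(p,c(\Delta_i))}\leq\frac{4R^2+h^2+z^2}{hz}\leq\frac{4}{s^2}+\frac{H(v)}{sR}+1\leq 9\sqrt{m_i}\,s^{-4m_i-2}.$$
Multiplying the two estimates and using $\sqrt{m_1m_2}\leq m/2$ gives
$$d(c(\Delta_1),c(\Delta_2))\leq D,\qquad\text{where } e^D=41\,m\,s^{-4m-4}.$$
This also holds when $\Delta_1=\Delta_2$.

Now fix $\Delta_1$, and let $\Delta_2$ range over the tetrahedra of $\lift{\tau}_2$ that overlap it. The balls of radius $s/4$ about the points $c(\Delta_2)$ have disjoint interiors by Lemma \ref{ball}, and they lie in the ball of radius $D+s/4$ about $c(\Delta_1)$. A ball of radius $\rho$ has volume $\pi(\sinh2\rho-2\rho)$, which is between $\frac43\pi\rho^3$ and $\frac12\pi e^{2\rho}$. So the number of such $\Delta_2$ is at most
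$$\frac{\frac12\pi e^{2D+s/2}}{\frac43\pi(s/4)^3}\leq 40\,s^{-3}e^{2D}\leq(7\times10^4)\,m^2s^{-8m-11}.$$
There are at most $m$ orbits of tetrahedra $\Delta_1$.
\end{proof}

\section{Bound on Pachner moves}\label{pachnersec}
We now show that $\tau_1$ and $\tau_2$ are related by a number of moves linear in $f$.

\begin{definition}
A \emph{Pachner move} replaces a subcomplex isomorphic to the union of $j$ facets of a $4$-simplex, where $1\leq j\leq4$, by the union of the other $5-j$ facets. A move in $M$ is made upstairs, in a ball whose interior embeds in $M$ and in all its translates.
\end{definition}

As usual, triangulations are taken up to isotopy. By Alexander's trick, a retriangulation of a ball that keeps the boundary is then determined by its combinatorial type relative to the boundary. We write $\star$ for the join.

\begin{definition}
A \emph{shelling} of a pure simplicial complex is an ordering of its top-dimensional simplexes in which each one after the first meets the union of its predecessors in a non-empty union of codimension-one faces. A complex with a shelling is \emph{shellable}.
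\end{definition}

\begin{lemma}[{\cite[Lemma 5.7]{Lic}}]\label{starring}
A shellable $3$-ball $B$ with $n$ tetrahedra can be changed to the cone $b\star\del B$ by $n$ Pachner moves that keep $\del B$.
\end{lemma}
\begin{proof}
Let $T_1,\dots,T_n$ be a shelling and $U_j=T_1\cup\dots\cup T_j$. One move changes $U_1$ to $b\star\del U_1$. Suppose that $U_j$ is a ball and has been changed to $b\star\del U_j$. It meets $T_{j+1}$ in a union $F$ of one, two or three faces, since four would close it up to a $3$-sphere inside $B$. So $U_{j+1}$ is a ball. The complex $T_{j+1}\cup(b\star F)$ is a union of facets of the $4$-simplex $b\star T_{j+1}$. Replacing it by the other facets gives $b\star\del U_{j+1}$.
\end{proof}

The next fact is classical; see \cite{DanKle}.

\begin{lemma}\label{planar}
Let $S$ be a triangulated $2$-disk or $2$-sphere, and let $A$ be a subcomplex which is a disk or is empty. Then $S$ has a shelling that lists the triangles of $A$ first.
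\end{lemma}
\begin{proof}
It suffices to enlarge any disk subcomplex $A\neq S$ by a triangle meeting it in a non-empty union of edges. The result is a disk or the whole sphere, so we can grow one triangle to $A$, and then $A$ to $S$. A triangle $t\not\subset A$ sharing an edge with $A$ fails only if it meets $A$ in just that edge and the opposite vertex. In that case another edge of $t$ and an arc of $\del A$ bound a disk in $S$ containing no triangle of $A\cup t$. A triangle of this disk along that arc either succeeds or cuts off a smaller such disk. So some triangle succeeds.
\end{proof}

The \emph{derived subdivision} $\beta\mathcal{C}$ of a polytopal complex $\mathcal{C}$ has one vertex in the relative interior of each cell, and one simplex for each chain of cells under inclusion. The following is the $3$-dimensional case of \cite[Theorem A]{AdiBen}. Our proof orders the vertices by height, an idea going back to Chillingworth \cite{Chi}, and splits each link along a plane as in \cite{AdiBen2}.

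\begin{lemma}\label{convex}
If $\mathcal{C}$ is a finite polytopal subdivision of a convex $3$-polytope $Q\subset\R^3$, then $\beta\mathcal{C}$ is shellable.
\end{lemma}
\begin{proof}
Rotate $Q$ so that the vertices $u_1,\dots,u_n$ of $\mathcal{C}$ have strictly increasing heights. Each tetrahedron of $\beta\mathcal{C}$ lies in exactly one of the stars $u_j\star S_j$, where $S_j$ consists of the chains of cells properly containing $u_j$. This star meets the earlier stars in the subcomplex $A_j\subset S_j$ of chains whose smallest cell has a vertex lower than $u_j$. We claim that $S_j$ is a disk or a sphere, and that $A_j$ is a disk for $j>1$.

Realise $S_j$ in the sphere of directions at $u_j$, by choosing for each cell a direction into its relative interior. Choose it horizontal whenever the cell has vertices both above and below $u_j$. Then $S_j$ triangulates the set of all directions into $Q$, which is a disk or a sphere. If a chain is in $A_j$, then each of its cells has a lower vertex, so none of its directions points upwards. If a chain is not in $A_j$, then each of its cells has a higher vertex, so none of its directions points downwards, and the direction of its smallest cell points strictly upwards. Hence $A_j$ is exactly the set of horizontal or downward directions into $Q$. For $j>1$ these form a convex cone with non-empty interior inside a half-space, so $A_j$ is a disk.

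Take the stars in order. Within $u_j\star S_j$, list the tetrahedra $u_j\star t$ according to a shelling of $S_j$ that begins with $A_j$ (Lemma \ref{planar}). Such a tetrahedron meets its predecessors in the cones from $u_j$ over the edges that $t$ shares with earlier triangles of $S_j$, together with $t$ itself if $t\subset A_j$. Except for the very first tetrahedron, this is a non-empty union of faces.
\end{proof}

From now on, derived subdivisions are chosen $\Gamma$-equivariantly. The next lemma is the coning argument of \cite{KalPha, KalRag} with a cruder count.

\begin{lemma}\label{coning}
Let $\tau$ be a geometric ideal triangulation of $M$. Let $K$ be a $\Gamma$-invariant linear simplicial subdivision of $\lift{\tau}$ with $N$ orbits of tetrahedra, whose restriction $K|_\sigma$ to each simplex $\sigma$ of $\lift{\tau}$ is shellable. Then $K/\Gamma$ is related to $\beta\tau$ by at most $21N$ Pachner moves.
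\end{lemma}
\begin{proof}
Let $b_\sigma$ be the vertex of $\beta\lift{\tau}$ in the relative interior of $\sigma$. Let $K_k$ be the subdivision that agrees with $K$ on the $k$-skeleton of $\lift{\tau}$, and in which the remaining simplexes $\sigma$, in order of increasing dimension, are coned from $b_\sigma$ over their subdivided boundaries. Thus $K_3=K$ and $K_0=\beta\lift{\tau}$.

Let $\sigma$ be a $k$-simplex of $\lift{\tau}$ with $k\geq1$. The points $b_{\sigma'}$, for $\sigma'$ properly containing $\sigma$, span a subcomplex $L_\sigma$ of $K_k$. It is empty, a pair of points or a cycle, according as $k$ is $3$, $2$ or $1$. The join $B_\sigma=K|_\sigma\star L_\sigma$ is a ball, and shellings of the two factors give a lexicographic shelling of it. Each tetrahedron of $K_k$ lies in exactly one $B_\sigma$, and replacing every $B_\sigma$ by $b_\sigma\star\del B_\sigma$ changes $K_k$ to $K_{k-1}$.

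These balls have disjoint interiors and are permuted freely by $\Gamma$, so we can apply Lemma \ref{starring} to them equivariantly. This takes one move for each orbit of tetrahedra of $K_k$. It multiplies the number of orbits by at most $4$, since a ball with $n$ tetrahedra has at most $4n$ boundary triangles. The three steps take at most $N+4N+16N$ moves.
\end{proof}

\begin{lemma}\label{linear}
The triangulations $\tau_1$ and $\tau_2$ are related by at most $3066f$ Pachner moves.
\end{lemma}
\begin{proof}
The intersections of simplexes of $\lift{\tau}_1$ with simplexes of $\lift{\tau}_2$ form a $\Gamma$-invariant polytopal complex $\PP$ in the Klein model. It has $f$ orbits of $3$-cells, and so subdivides each simplex of either lift into finitely many cells. A $3$-cell has at most $8$ faces and hence at most $18$ edges. Its derived subdivision has four tetrahedra for each edge, so $\beta\PP$ has at most $72f$ orbits of tetrahedra.

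The restriction of $\beta\PP$ to a simplex of $\lift{\tau}_i$ is shellable: by Lemma \ref{convex} for a tetrahedron, by Lemma \ref{planar} for a triangle, and trivially for an edge. Also, $\tau_i$ has at most $f$ tetrahedra. Applying Lemma \ref{coning} with $K=\lift{\tau}_i$ and with $K=\beta\PP$, for $i=1,2$, gives a sequence of moves
$$\tau_1\sim\beta\tau_1\sim(\beta\PP)/\Gamma\sim\beta\tau_2\sim\tau_2$$
of length at most $2\cdot21\,(f+72f)=3066f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Combine Lemma \ref{linear} with Theorem \ref{count}, noting that $3066\cdot7\times10^4<3\times10^8$. The constant and both exponents are smaller than those in \eqref{KRbound}, and $m\geq1\geq\sin\theta_0$, so the last assertion follows.
\end{proof}

\section{A polynomial bound}\label{polysec}
The exponential in Theorem \ref{count} arises because $p$ may be far from $c(\Delta_i)$. We avoid it by using more base points. For each tetrahedron $\Delta$ of $\lift{\tau}_i$ and each of its vertices $v$, let $z$ be the height of $c(\Delta)$ seen from $v$. We \emph{mark} the points on the vertical line through $c(\Delta)$ at those heights $z,2z,4z,\dots$ which do not exceed $H(v)$. Lemmas \ref{ball} and \ref{cusp} give $H(v)/z\leq4\sqrt{m}\,s^{-4m-2}$, so $\Delta$ has $O(m/s)$ marks. All implied constants in this section are absolute.

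\begin{lemma}\label{prism}
For each mark $x$ there is a set $X$, contained in a single tetrahedron and of volume at least $s^{10}/(60m^2)$, such that $e^{d(x,y)}\leq21/s$ for all $y\in X$.
\end{lemma}
\begin{proof}
View $x$ from the vertex $v$ used to define it. Let $h\leq H(v)$ be its height and put $\ell=s^2h/(4m)$. The shadow of the tetrahedron that $x$ marks has circumradius at most $h/s$, by Lemma \ref{ball}. Starting from this shadow, follow the chain in the proof of Lemma \ref{cusp}, and stop at the first shadow $t$ of circumradius $R\geq\ell$. There is one, because $R_{\max}\geq\ell$ by \eqref{top}. Either $t$ is the first shadow or $R\leq\ell/s$, and in both cases $R\leq h/s$. So $X=t\times[h/s,2h/s]$ lies in the tetrahedron over $t$.

Every point of $t$ is within horizontal distance $8m\ell+2R\leq4h/s$ of $x$, so \eqref{dist} gives the distance bound. By \eqref{inradius}, the volume of $X$ is
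$$\frac{3s^2}{8h^2}\operatorname{area}(t)\geq\frac{3s^2}{8h^2}\cdot\pi\Big(\frac{s^2\ell}{2}\Big)^2=\frac{3\pi s^{10}}{512\,m^2}>\frac{s^{10}}{60\,m^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{polythm}]
Let $\Delta_1$, $\Delta_2$ and $p$ be as in Lemma \ref{point}. Seen from the vertex chosen for $\Delta_i$, some mark $x_i$ of $\Delta_i$ has height between $h/2$ and $h$, where $h$ is the height of $p$. Both heights are at least $sR$, so $e^{d(p,x_i)}\leq4/s^2+3\leq7/s^2$ by \eqref{dist}. Thus distinct overlapping tetrahedra have marks at distance at most $\log(49/s^4)$ from each other.

Fix orbit representatives for the tetrahedra of both lifts. There are $O(m^4/s^2)$ ways to choose a representative from each lift together with marks $x_1$ and $x_2$ on them. For each choice we count the $g\in\Gamma$ with $e^{d(x_1,gx_2)}\leq49/s^4$. Let $X$ be the set that Lemma \ref{prism} gives for $x_2$. The translates $gX$ have disjoint interiors and lie in the ball of radius $\log(1029/s^5)$ about $x_1$, whose volume is $O(s^{-10})$. So there are $O(m^2/s^{20})$ such $g$.

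Pairs with $\Delta_1=\Delta_2$ account for at most $m$ further orbits. Hence $f=O(m^6/s^{22})$, and Lemma \ref{linear} completes the proof.
\end{proof}

\end{document}
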